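\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Couplings Farthest from Gaussian and Log-Concave Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the couplings of $n$ copies of a law $\mu$ that are farthest from a product $\nu^{\otimes n}$ in 2-Wasserstein distance, when $\nu$ is a standard Gaussian on $\R^d$ or a symmetric log-concave law on $\R$. For every $\mu$ with finite second moment, the maximizers are the diagonal coupling and its images under the isometries preserving $\mu$. This proves the Catalano--Lavenant conjecture for copulas of every dimension. We also answer a question of Mordant and Segers: for Gaussian marginals with equal covariances the farthest couplings are Gaussian, while for unequal covariances they need not be. Finally, we show that for general $\mu$, even symmetric, the diagonal need not be farthest from $\mu^{\otimes2}$.
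\end{abstract}

\maketitle

\section{Introduction}

The dependence in a joint law can be measured by its Wasserstein distance from a product law \cite{CaLa25,MoSe22}. To normalize such a measure, one has to know how large this distance can be when the marginals are fixed. Let $\Pcal_2(\R^k)$ be the set of probability measures $\alpha$ on $\R^k$ with $m_2(\alpha):=\int|x|^2\,d\alpha<\infty$, and let
\[
 W_2^2(\alpha,\beta):=\min\{\E|X-Y|^2:X\sim\alpha,\ Y\sim\beta\}.
\]
For $\mu\in\Pcal_2(\R^d)$, let $\Pi_n(\mu)$ be the set of laws on $(\R^d)^n$ whose $n$ marginals all equal $\mu$. Given a reference law $\nu\in\Pcal_2(\R^d)$, we want to maximize $W_2(\nu^{\otimes n},\pi)$ over $\pi\in\Pi_n(\mu)$. The obvious candidate is the diagonal coupling $\Law(Y,\dots,Y)$, $Y\sim\mu$.

Two cases are known, both with $d=1$. Schrott \cite{Sc26} solved the problem for standard Gaussian $\nu$ and all $\mu$ and $n$. Ansari \cite{An26} then solved it for $n=2$ and uniform $\nu=\mu$, confirming a conjecture of Catalano and Lavenant \cite[Remark~3]{CaLa25}.

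\subsection{Main result}
Write $\gamma_d$ for the standard Gaussian measure on $\R^d$. We consider two classes of reference laws:
\begin{itemize}
\item[(G)] $d\ge1$ is arbitrary and $\nu=\gamma_d$;
\item[(L)] $d=1$ and $\nu$ has an even log-concave density.
\end{itemize}
Let $\bar\nu_n$ be the law of the average of $n$ independent samples from $\nu$.

\begin{theorem}\label{thm:main}
Assume \textup{(G)} or \textup{(L)}. For every $n\ge2$ and $\mu\in\Pcal_2(\R^d)$,
\[
 \max_{\pi\in\Pi_n(\mu)}W_2^2(\nu^{\otimes n},\pi)=(n-1)\,m_2(\nu)+n\,W_2^2(\bar\nu_n,\mu).
\]
A coupling is a maximizer if and only if it equals $\Law(g_1(Y),\dots,g_n(Y))$, where $Y\sim\mu$ and $g_1,\dots,g_n$ are Euclidean isometries of $\R^d$ preserving $\mu$.
\end{theorem}

The main theorem of \cite{Sc26} is the intersection of the cases (G) and (L). The theorem of \cite{An26} is the case $n=2$ of the following consequence.

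\begin{corollary}\label{cor:copula}
Let $\lambda$ be the uniform law on $[0,1]$ and $n\ge2$. Then
\[
 \max_{\pi\in\Pi_n(\lambda)}W_2^2(\lambda^{\otimes n},\pi)
 =\frac n6-\frac1{(2n+1)!}\sum_{k=0}^{n}(-1)^k\binom{2n}{k}(n-k)^{2n+1}.
\]
The maximizers are the uniform laws on the $2^{n-1}$ main diagonals of $[0,1]^n$.
\end{corollary}

The value is $1/10$ for $n=2$ and $181/840$ for $n=3$.

\subsection{Gaussian marginals}
Mordant and Segers found the farthest jointly Gaussian coupling of two Gaussian vectors. They asked whether a non-Gaussian coupling can be farther \cite[Section~3.1]{MoSe22}. For two standard scalar marginals it cannot, by \cite{Sc26}. For vectors, both answers occur.

\begin{theorem}\label{thm:MS}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\mu=N(0,\Sigma)$ on $\R^d$ with $\Sigma$ positive definite, and let $n\ge2$. Then
\[
 \max_{\pi\in\Pi_n(\mu)}W_2^2(\mu^{\otimes n},\pi)=2(n-\sqrt n)\tr\Sigma .
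\]
The maximizers are the Gaussian laws of $(O_1Y,\dots,O_nY)$, where $Y\sim\mu$ and the $O_i$ are orthogonal matrices commuting with $\Sigma$.
\item Let $\mu_1=N(0,\sigma^2)$ on $\R$ and $\mu_2=\gamma_2$. If $\sigma$ is large, some coupling of $\mu_1$ and $\mu_2$ is strictly farther from $\mu_1\otimes\mu_2$ than every jointly Gaussian coupling. The same holds for the distance from $\gamma_3$.
\end{enumerate}
\end{theorem}

\subsection{General reference laws}
One might hope that the diagonal is farthest for every $\nu$, or at least whenever $\nu=\mu$. This is false, and neither hypothesis in (L) can be dropped.

\begin{theorem}\label{thm:counter}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\nu\in\Pcal_2(\R)$ have no center of symmetry, and let $\mu$ be uniform on $\{-1,1\}$. Then the diagonal coupling is not farthest from $\nu\otimes\nu$ in $\Pi_2(\mu)$.
\item There is a symmetric law $\mu$ on $\R$ with ten atoms such that neither the monotone nor the antimonotone coupling is farthest from $\mu\otimes\mu$ in $\Pi_2(\mu)$.
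\end{enumerate}
\end{theorem}

We do not settle the case in which $\nu=\mu$ is log-concave but not symmetric. We also do not determine the maximizers for unequal marginals.

\subsection{Related literature}
The proof in \cite{Sc26} applies Gaussian isoperimetry to the level sets of the scalar components of a Brenier map. We construct a coupling instead. For $n=2$ and uniform laws, our construction is that of Ansari \cite{An26}, and Lemma~\ref{lem:sets} extends his convex-order comparison for Lipschitz functions. For scalar Gaussian variables, the inequality in that lemma follows from Borell's noise stability theorem \cite{Bo85}.

Case (G) uses the concavity of a semi-discrete transport value in the Gram matrix of the target points (Proposition~\ref{prop:concave}). A Hessian bound of this kind on the sphere, obtained from covariance bounds and rotations, is a key step in the recent preprint \cite{MB1} on the multi-bubble problem; see also \cite{MB2,MB3}. We claim no priority for this concavity principle. We give a self-contained proof of its Gaussian form by another route, modeled on H\"ormander's $L^2$ method \cite{Ho65}. For a regular simplex, the Hessian formula in \eqref{eq:derivatives} is due to Milman and Neeman \cite{MiNe22}. Our use of It\^o's formula follows the martingale approach to Gaussian isoperimetry \cite{BaMa00}.

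\subsection{Organization}
Section~\ref{sec:outline} states the smoothing inequality on which the argument rests, and Section~\ref{sec:prelim} recalls standard tools. The inequality is proved in Section~\ref{sec:L} under (L) and in Section~\ref{sec:G} under (G). Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and its consequences, and Section~\ref{sec:counter} the counterexamples.

\section{Outline of the argument}\label{sec:outline}

Set $\MC(\alpha,\beta):=\max\{\E\ip XY:X\sim\alpha,\ Y\sim\beta\}$, so that
\begin{equation}\label{eq:WMC}
 W_2^2(\alpha,\beta)=m_2(\alpha)+m_2(\beta)-2\MC(\alpha,\beta).
\end{equation}
Second moments are constant on $\Pi_n(\mu)$, so the task is to minimize $\MC(\nu^{\otimes n},\pi)$. Define
\[
 \Psi_m(\mu):=\frac1m\MC(\nu^{*m},\mu),
\]
where $\nu^{*m}$ is the $m$-fold convolution. For the diagonal coupling, each of the $n$ blocks contributes $\Psi_n(\mu)$ to the maximal correlation.

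Given an arbitrary $(Y_1,\dots,Y_n)\sim\pi$, we couple $Y_1$ with the first reference block $X_1$ exactly as we would for the diagonal. We then condition on $X_1$ and proceed by induction. This works provided that observing $X_1$ leaves enough uncertainty about each remaining $Y_j$, which is the content of the next statement.

\begin{proposition}[Smoothing inequality]\label{prop:smooth}
Assume \textup{(G)} or \textup{(L)}, and let $m\ge2$. Let $X\sim\nu$ and $R\sim\nu^{*(m-1)}$ be independent, and set $S=X+R$. Let $Y$ be a square-integrable random vector in $\R^d$ that is conditionally independent of $X$ given $S$. Then
\begin{equation}\label{eq:smooth}
 \E\,\Psi_{m-1}\bigl(\Law(Y\mid X)\bigr)\ge\Psi_m\bigl(\Law(Y)\bigr).
\end{equation}
Under \textup{(L)}, equality implies $Y=Q(\eps S)$ almost surely for some $\eps\in\{-1,1\}$, where $Q$ is the nondecreasing map sending $\nu^{*m}$ to $\Law(Y)$.
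\end{proposition}

Under (L), the inequality can be checked separately for each event $\{Y>t\}$. Under (G) with $d\ge2$, no such decomposition is available, and we follow the whole conditional law of $Y$ along a Brownian motion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport}
We refer to \cite{Vi09} for the following facts. If $\alpha$ has a density, the coupling attaining $\MC(\alpha,\beta)$ is unique and is induced by the gradient of a convex function, the Brenier map. Every optimal pair $(X,Y)$ is monotone: $\ip{X-X'}{Y-Y'}\ge0$ almost surely for an independent copy $(X',Y')$. By Cauchy--Schwarz, $\MC(\alpha,\cdot)$ is Lipschitz for $W_2$.

Optimal couplings can be selected measurably \cite[Corollary~5.22]{Vi09}. Hence, given random vectors $X$ and $Y$ and a law $\alpha$, there exists on an extension of the probability space a vector $\tilde X$ with
\begin{equation}\label{eq:glue}
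 \tilde X\sim\alpha,\qquad \tilde X\text{ independent of }X,\qquad
 \E\ip{\tilde X}{Y}=\E\MC\bigl(\alpha,\Law(Y\mid X)\bigr).
\end{equation}

\subsection{Log-concave laws on the line}
Even log-concave densities are stable under convolution. Let $\alpha$ have such a density, with support $[-r,r]$, where $0<r\le\infty$. Let $F$ be its distribution function and $F^{-1}:[0,1]\to[-r,r]$ the inverse. The translates of $\alpha$ have monotone likelihood ratios. The Neyman--Pearson lemma and symmetry therefore give, for $R\sim\alpha$, Borel $\tau:\R\to[0,1]$ and $u\in\R$,
\begin{equation}\label{eq:NP}
 \E\tau(R+u)\le F\bigl(F^{-1}(\E\tau(R))+|u|\bigr).
\end{equation}
Half-lines solve the isoperimetric problem for $\alpha$ \cite{Bo96}. In particular, for closed $E\subset\R$, $z\in\R$ and $u>0$,
\begin{equation}\label{eq:iso}
 \alpha(E)>F(z)\quad\Longrightarrow\quad\alpha\bigl(E+[-u,u]\bigr)\ge F(z+u).
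\end{equation}

Under (L), let $F_m$ be the distribution function of $\nu^{*m}$, and define
\[
 J_m(p):=\frac1m\int_{1-p}^1F_m^{-1}(u)\,du,\qquad p\in[0,1].
\]
This function is continuous and strictly concave, and it vanishes at $0$ and $1$. Since the monotone coupling is optimal and $\nu^{*m}$ is centered, the layer-cake formula gives
\begin{equation}\label{eq:layer}
 \Psi_m(\mu)=\int_\R J_m\bigl(\mu((t,\infty))\bigr)\,dt.
\end{equation}

\section{Smoothing for log-concave references}\label{sec:L}

In this section we assume (L), and $X,R,S$ are as in Proposition~\ref{prop:smooth}. By exchangeability, $\E[X\mid S]=S/m$.

\begin{lemma}\label{lem:sets}
Let $\tau:\R\to[0,1]$ be Borel with $p:=\E\tau(S)\in(0,1)$. Set $h(x):=\E\tau(x+R)$, and define $s$ by $\Pp(S>s)=p$. Then
\[
 \E J_{m-1}(h(X))\ge J_m(p).
\]
Equality implies $\tau(S)=\one_{\{\eps S>s\}}$ almost surely for some $\eps\in\{-1,1\}$.
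\end{lemma}

\begin{proof}
Let $[-\ell,\ell]$ be the support of $\nu$, and put $r=(m-1)\ell$ and $F=F_{m-1}$. The function corresponding to $\tau=\one_{(s,\infty)}$ is $h_*(x):=F(x-s)$. It satisfies
\[
 \E J_{m-1}(h_*(X))=\frac1{m-1}\E[R\one_{\{S>s\}}]=\frac1m\E[S\one_{\{S>s\}}]=J_m(p).
\]

\emph{The inequality.} By \eqref{eq:NP}, the function $g:=F^{-1}\circ h$ is $1$-Lipschitz. (If $r=\infty$, then $0<h<1$, so $g$ is finite.) For $z\in(-r,r)$, set
\[
 D(z):=\Pp\bigl(h(X)\le F(z)\bigr)-\Pp\bigl(h_*(X)\le F(z)\bigr)=\nu(\{g\le z\})-F_1(z+s).
\]
Since $\{g\le z\}+[-u,u]\subset\{g\le z+u\}$, inequality \eqref{eq:iso} shows that $D(z)>0$ implies $D(z')\ge0$ for all $z'>z$. So the difference of the distribution functions of $h(X)$ and $h_*(X)$ is first nonpositive and then nonnegative. Both variables have mean $p$. Integrating gives $\E(k-h(X))_+\le\E(k-h_*(X))_+$ for all $k$, that is, $h(X)$ is smaller than $h_*(X)$ in convex order. The inequality follows because $J_{m-1}$ is concave.

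\emph{Equality.} By strict concavity, equality forces $h(X)$ and $h_*(X)$ to have the same law. We claim that
\begin{equation}\label{eq:hclaim}
 h(X)=h_*(\eps X)\quad\text{almost surely, for some }\eps\in\{-1,1\}.
\end{equation}
If $\ell=\infty$, then $g(X)$ has the law of $X-s$. For an independent copy $X'$, we get $\E|g(X)-g(X')|^2=\E|X-X'|^2$. The $1$-Lipschitz function $g$ is thus an isometry, and comparing means gives $g(x)=\eps x-s$.

Let $\ell<\infty$. Replacing $\tau$ by $1-\tau$ changes the sign of $s$ and preserves both the equality in law and \eqref{eq:hclaim}, so we may assume $s\ge0$. Put $k:=g+s$ and $c:=s-r<\ell$. Then $k\ge c$, and since $\ell\le r$, the variable $k(X)$ has the law of $\max(X,c)$. Hence $k(x_0)=\ell$ for some $x_0\in[-\ell,\ell]$, and $k(x)\ge\ell-|x-x_0|$. For small $u>0$ this yields
\[
 \Pp(|X-x_0|<u)\le\Pp(k(X)>\ell-u)=\Pp(X>\ell-u).
\]
If $|x_0|<\ell$, the left side is at least twice the right side for small $u$, because the density is even and unimodal. This is impossible, so $x_0=\eps\ell$ for a sign $\eps$. Now $k(X)\ge\max(\eps X,c)$, and the two sides have the same law. They are therefore equal, which proves \eqref{eq:hclaim}.

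From \eqref{eq:hclaim} we obtain
\[
 \E[\eps S\,\tau(S)]=m\,\E[\eps X\,h(X)]=m\,\E[Xh_*(X)]=\E[\eps S\,\one_{\{\eps S>s\}}].
\]
Thus the nonnegative variable $(\eps S-s)(\one_{\{\eps S>s\}}-\tau(S))$ has mean zero, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth} under \textup{(L)}]
Let $\tau_t(S):=\Pp(Y>t\mid S)$. Conditional independence gives $\Pp(Y>t\mid X)=\E[\tau_t(S)\mid X]$. Apply Lemma~\ref{lem:sets} to each $\tau_t$ with $\Pp(Y>t)\in(0,1)$; the other levels contribute zero. Integrating in $t$ and using \eqref{eq:layer} gives \eqref{eq:smooth}.

In case of equality, for almost every such $t$ we have $\{Y>t\}=\{\eps_tS>s_t\}$ up to null sets, where $\Pp(S>s_t)=\Pp(Y>t)$. These events are nested. Two nontrivial events $\{S>s\}$ and $\{-S>s'\}$ are never nested, so the signs $\eps_t$ have a common value $\eps$. Then $\{Y>t\}=\{Q(\eps S)>t\}$ up to null sets for almost every $t$, and hence $Y=Q(\eps S)$ almost surely.
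\end{proof}

\section{Smoothing for Gaussian references}\label{sec:G}

For $\beta\in\Pcal_2(\R^k)$, write $w(\beta):=\MC(\gamma_k,\beta)$, and abbreviate $w(Y):=w(\Law(Y))$. Under (G) we have $\Psi_m=w/\sqrt m$.

\subsection{An estimate for divergence-free fields}
We work on $\R^q$, and write $\gamma=\gamma_q$ and $\rho$ for its density. The operators $\delta_jf:=x_jf-\partial_jf$ are the adjoints of $\partial_j$ in $L^2(\gamma)$. They commute with each other, and $\partial_l\delta_j=\delta_j\partial_l+\one_{\{j=l\}}$. For a field $\omega$ of antisymmetric matrices, define the vector field $(\delta\omega)_i:=\sum_j\delta_j\omega_{ij}$. Then $\sum_i\delta_i(\delta\omega)_i=0$, so $\delta\omega$ is orthogonal to gradients in $L^2(\gamma)$.

The distributional Hessian $D^2\varphi$ of a convex function $\varphi$ is a positive semidefinite matrix-valued measure. For vector fields $\xi,\zeta$, set
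\[
 \ip\xi\zeta_\varphi:=\int\rho\sum_{i,j}\xi_i\zeta_j\,d(D_{ij}\varphi),\qquad\|\xi\|_\varphi^2:=\ip\xi\xi_\varphi .
\]

\begin{lemma}\label{lem:hodge}
Let $\varphi$ be convex and Lipschitz, let $H$ be a symmetric matrix, and put
\[
 \kappa:=\int\ip{H^2x}{\nabla\varphi}\,d\gamma=\int\rho\,d\bigl(\tr(H^2D^2\varphi)\bigr).
\]
If $\omega^0\in C_c^\infty$ is antisymmetric and $v=\delta\omega^0$, then $\ip{Hx}{v}_\varphi^2\le\kappa\|v\|_\varphi^2$.
\end{lemma}

\begin{proof}
Mollify $\varphi$ at scale $\eta$ and add $\eta|x|^2/2$. All three quantities converge as $\eta\downarrow0$. We may therefore assume instead that $A:=\nabla^2\varphi$ is smooth, bounded, and at least $\eta I$. For an antisymmetric field $\omega$, define
\[
 N(\omega):=\int\tr(\omega^\top A\omega)\,d\gamma,\qquad
 (P\omega)_{ijk}:=\partial_i\beta_{jk}+\partial_j\beta_{ki}+\partial_k\beta_{ij},\quad\text{where }\beta:=A\omega+\omega A.
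\]
The derivatives of $A$ cancel in $P\omega$, since $\partial_iA_{jl}$ is symmetric in all three indices.

\emph{Step 1: an a priori bound.} Let $\omega\in C_c^\infty$ and $u=\delta\omega$. Summing over repeated indices and integrating by parts twice, we find
\begin{align*}
 \|u\|_\varphi^2&=\int\omega_{kl}\,\partial_l(A_{ik}u_i)\,d\gamma
 =\int A_{ik}\,\omega_{kl}\,(\omega_{il}+\delta_j\partial_l\omega_{ij})\,d\gamma\\
 &=N(\omega)+\int A_{ik}\,\partial_j\omega_{kl}\,\partial_l\omega_{ij}\,d\gamma .
\end{align*}
Here the terms $\omega_{kl}\,\partial_lA_{ik}$ and $\partial_jA_{ik}\,\partial_l\omega_{ij}$ vanish by antisymmetry of $\omega$.

Fix a point, and rotate coordinates so that $A=\operatorname{diag}(\lambda_1,\dots,\lambda_q)$ there. The last integrand becomes $\sum\lambda_i\,\partial_j\omega_{il}\,\partial_l\omega_{ij}$. Terms with $j=l$ are nonnegative, and terms with $i\in\{j,l\}$ vanish. The remaining terms split into unordered triples of distinct indices. For the triple $\{1,2,3\}$, put $t_1=\partial_1\omega_{23}$, $t_2=\partial_2\omega_{31}$ and $t_3=\partial_3\omega_{12}$. Its contribution is $-2e$, where
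\[
 e:=\lambda_1t_2t_3+\lambda_2t_3t_1+\lambda_3t_1t_2,
\]
while
\[
 (P\omega)_{123}=(\lambda_2+\lambda_3)t_1+(\lambda_3+\lambda_1)t_2+(\lambda_1+\lambda_2)t_3.
\]
With $\Lambda:=\lambda_1+\lambda_2+\lambda_3$, we have $(P\omega)_{123}^2\ge4\Lambda e$. Indeed, the difference of the two sides is unchanged when the same number is added to $t_1,t_2,t_3$, so we may take $t_3=0$. The inequality is then trivial if $t_1t_2\le0$. Otherwise it follows from $(y+z)^2\ge4yz$ and $(\lambda_2+\lambda_3)(\lambda_3+\lambda_1)\ge\Lambda\lambda_3$. Since $\Lambda\ge3\eta$ and $\sum_{i<j<k}(P\omega)_{ijk}^2$ is invariant under rotations, we conclude that
\begin{equation}\label{eq:apriori}
 N(\omega)\le\|\delta\omega\|_\varphi^2+\frac1{6\eta}\int\sum_{i<j<k}(P\omega)_{ijk}^2\,d\gamma .
\end{equation}

\emph{Step 2: the minimal potential.} The antisymmetric fields $\omega\in L^2(\gamma)$ with $\delta\omega=v$ in distributions form a closed affine space containing $\omega^0$. Let $\omega$ minimize $N$ on this space. If $\vartheta_{ijk}\in C_c^\infty$ is totally antisymmetric, then $\omega'_{ij}:=\sum_k\delta_k\vartheta_{ijk}$ satisfies $\delta\omega'=0$. Minimality gives
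\[
 0=2\int\tr(\omega'^{\top}A\omega)\,d\gamma=\int\sum_{i,j,k}\beta_{ij}\,\delta_k\vartheta_{ijk}\,d\gamma ,
\]
which means that $P\omega=0$ in distributions.

There are antisymmetric fields $\omega^{(k)}\in C_c^\infty$ with
\[
 \omega^{(k)}\to\omega,\qquad\delta\omega^{(k)}\to v,\qquad P\omega^{(k)}\to0\qquad\text{in }L^2(\gamma).
\]
To see this, first multiply $\omega$ by a cutoff at scale $r\to\infty$. The commutators with $\delta$ and $P$ are $O(|\omega|/r)$, because $A$ is bounded. Then mollify and use Friedrichs' lemma \cite{Fr44}: if a first-order operator with smooth coefficients maps a compactly supported $f\in L^2$ into $L^2$, then the mollifications of $f$ converge to $f$ in its graph norm. Passing to the limit in \eqref{eq:apriori} gives $N(\omega)\le\|v\|_\varphi^2$.

\emph{Step 3: conclusion.} The field $AHx+H\nabla\varphi$ is the gradient of $\ip{Hx}{\nabla\varphi}$ and is thus orthogonal to $v$. Integrating by parts against $\omega^{(k)}$ and passing to the limit, we obtain
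\[
 -\ip{Hx}v_\varphi=\int\ip{H\nabla\varphi}{v}\,d\gamma=\int\tr\bigl(A^{1/2}H\,\omega A^{1/2}\bigr)\,d\gamma .
\]
By Cauchy--Schwarz, the square of the right side is at most $\kappa N(\omega)\le\kappa\|v\|_\varphi^2$.
\end{proof}

\subsection{Concavity in the Gram matrix}
Let $q\ge2$, and let $p\in\R^q$ be a probability vector with positive entries. For a positive semidefinite $q\times q$ matrix $C$ and $G\sim N(0,C)$, put
\[
 \Phi(C,c):=\E\max_k(G_k-c_k),\qquad w(C,p):=\min_{c\in\R^q}\bigl(\Phi(C,c)+\ip pc\bigr).
\]
If $\theta$ is a matrix with rows $\theta_1,\dots,\theta_q$, Kantorovich duality gives
\begin{equation}\label{eq:duality}
 w(\theta\theta^\top,p)=w\Bigl(\sum_kp_k\delta_{\theta_k}\Bigr).
\end{equation}
The function $w(C,p)$ is continuous in $C$, uniformly in $p$, and homogeneous of degree $1/2$ in $C$.

Suppose that $C$ is positive definite. Then $\Phi$ is smooth, and $-\partial_{c_k}\Phi$ is the probability that the maximum is attained at $k$. So $\nabla_c^2\Phi$ has negative off-diagonal entries and zero row sums, and is therefore positive definite on $E:=\{c:\sum_kc_k=0\}$. The minimizer $c(C,p)\in E$ solves $\nabla_c\Phi=-p$, and it is smooth by the implicit function theorem. Let $L:=\nabla_c^2\Phi(C,c(C,p))$. The heat equation $\nabla_C\Phi=\frac12\nabla_c^2\Phi$ and Euler's identity yield
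\begin{equation}\label{eq:derivatives}
 \nabla_Cw=\tfrac12L,\qquad\tr(LC)=w(C,p),\qquad\nabla_p^2w=-L^{-1}\ \text{ on }E.
\end{equation}

\begin{proposition}\label{prop:concave}
The function $C\mapsto w(C,p)$ is concave. Consequently, for square-integrable random vectors $Y_1,\dots,Y_n$, the function $s\mapsto w(\sqrt{s_1}\,Y_1,\dots,\sqrt{s_n}\,Y_n)$ is concave on $[0,\infty)^n$.
\end{proposition}

\begin{proof}
By continuity, it suffices to show that the second derivative of $t\mapsto w(C+tK,p)$ at $0$ is nonpositive, for $C$ positive definite and $K$ symmetric. Set
\[
 \theta:=C^{1/2},\qquad H:=\theta^{-1}K\theta^{-1},\qquad c:=c(C,p),\qquad\varphi(x):=\max_k(\ip{\theta_k}x-c_k).
\]
For $u\in\R^q$ and small $|t|$, let $f(t):=\int\varphi\bigl((I+tH)^{1/2}x-tu/2\bigr)\,d\gamma$. Then
\[
 w(C+tK,p)\le f(t)+\ip p{c+t\theta u/2},
\]
with equality at $t=0$. Moreover, with $\kappa$ as in Lemma~\ref{lem:hodge},
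\[
 4f''(0)=\|Hx-u\|_\varphi^2-\kappa .
\]
For mollifications of $\varphi$, this formula follows by differentiating under the integral. It passes to the limit because $f''(0)$ is the integral of $\varphi$ against a fixed Schwartz function. It remains to find $u$ with $\|Hx-u\|_\varphi^2\le\kappa$.

In the Hilbert space of vector fields with norm $\|\cdot\|_\varphi$, let $\xi$ be the orthogonal projection of $Hx$ onto the closure of $\{\delta\omega:\omega\in C_c^\infty\text{ antisymmetric}\}$. Lemma~\ref{lem:hodge} gives $\|\xi\|_\varphi^2\le\kappa$. Since $\rho\,(\delta\omega)_i=-\sum_j\partial_j(\rho\omega_{ij})$, the orthogonality relation says that the vector measure $D^2\varphi\,(Hx-\xi)$ has zero distributional curl. It is thus the derivative $Dg$ of some $g\in BV_{\mathrm{loc}}(\R^q)$.

The measure $D^2\varphi$ vanishes on each of the $q$ open convex cells on which $\nabla\varphi=\theta_k$. So $g$ equals a constant $g_k$ on the $k$-th cell. As $\theta$ is invertible, we can choose $u$ with $\ip{\theta_k}u=g_k$ for all $k$. Then $g=\ip u{\nabla\varphi}$ almost everywhere, and hence $D^2\varphi\,(Hx-\xi)=D^2\varphi\,u$. This gives $\|Hx-u\|_\varphi^2=\|\xi\|_\varphi^2\le\kappa$.

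If the $Y_i$ take finitely many values, the second assertion follows from \eqref{eq:duality}, because the Gram matrix is linear in $s$. The general case follows by approximation in $L^2$.
\end{proof}

\subsection{The smoothing inequality}

\begin{proposition}\label{prop:noise}
Let $Z,W\sim\gamma_d$, and let $Y$ be a square-integrable random vector such that $W$ is independent of $(Z,Y)$. If $a,b>0$ and $a^2+b^2=1$, then
\[
 \E\,w\bigl(\Law(Y\mid aZ+bW)\bigr)\ge b\,w(Y).
\]
\end{proposition}

\begin{proof}
Both sides are Lipschitz in $Y\in L^2$. Replacing $Y$ by a function of $Y$, we may assume that it takes $q\ge2$ values $y_k$, each with positive probability. Let $\tau_k(z):=\Pp(Y=y_k\mid Z=z)$. For a Brownian motion $B$ in $\R^d$, define
\[
 p_s:=\E[\tau(B_1)\mid B_s],\qquad0\le s<1.
\]
This is a martingale in the open simplex. With $t=a^2$, the pair $(B_1,B_t)$ has the law of $(Z,a(aZ+bW))$. By \eqref{eq:duality}, the claim reads
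\[
 \E\,w(C,p_t)\ge\sqrt{1-t}\;w(C,p_0)
\]
for the Gram matrix $C$ of the $y_k$. By continuity, it suffices to prove this for all positive definite $C$.

We have $dp_s=(1-s)^{-1/2}M_s\,dB_s$, where
\[
 M_s:=\int\tau\bigl(B_s+\sqrt{1-s}\,z\bigr)\,z^\top\,d\gamma_d(z)
\]
is a $q\times d$ matrix with columns in $E$. The kernel $z\mapsto\tau(B_s+\sqrt{1-s}\,z)$ couples $\gamma_d$ with an index of law $p_s$. For every $q\times d$ matrix $\theta$, we therefore get from \eqref{eq:duality}, Proposition~\ref{prop:concave} and \eqref{eq:derivatives}, with $L$ taken at $(C,p_s)$,
\[
 \tr(M_s^\top\theta)\le w(\theta\theta^\top,p_s)\le w(C,p_s)+\tfrac12\tr\bigl(L(\theta\theta^\top-C)\bigr)
 =\tfrac12w(C,p_s)+\tfrac12\tr(\theta^\top L\theta).
\]
The choice $\theta=L^{-1}M_s$ gives $\tr(M_s^\top L^{-1}M_s)\le w(C,p_s)$. By It\^o's formula and \eqref{eq:derivatives}, the process $(1-s)^{-1/2}w(C,p_s)$ has drift
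\[
 \tfrac12(1-s)^{-3/2}\bigl(w(C,p_s)-\tr(M_s^\top L^{-1}M_s)\bigr)\ge0 .
\]
It is bounded on $[0,t]$, so it is a submartingale there. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth} under \textup{(G)}]
Set $Z=S/\sqrt m$, $a=1/\sqrt m$ and $b=\sqrt{(m-1)/m}$. Then $W:=(X-aZ)/b$ is standard Gaussian and independent of $(Z,Y)$. Since $\Psi_m=w/\sqrt m$, inequality \eqref{eq:smooth} is Proposition~\ref{prop:noise}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} We show by induction on $m$ that every $\pi\in\Pcal_2((\R^d)^m)$ with marginals $\mu_1,\dots,\mu_m$ satisfies
\begin{equation}\label{eq:induction}
 \MC(\nu^{\otimes m},\pi)\ge\sum_{j=1}^m\Psi_m(\mu_j).
\end{equation}
For $m=1$ this is an identity. For $m\ge2$, take $X,R,S$ as in Proposition~\ref{prop:smooth}, and let $Q$ be the Brenier map from $\nu^{*m}$ to $\mu_1$. Set $Y_1:=Q(S)$. Draw $(Y_2,\dots,Y_m)$ from the conditional law of $\pi$ given $Y_1$, using independent randomness. Since $\E[X\mid S]=S/m$, we have $\E\ip X{Y_1}=\Psi_m(\mu_1)$. Applying \eqref{eq:glue}, the induction hypothesis and Proposition~\ref{prop:smooth} in turn, we obtain
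\begin{equation}\label{eq:chain}
\begin{aligned}
 \MC(\nu^{\otimes m},\pi)
 &\ge\Psi_m(\mu_1)+\E\MC\bigl(\nu^{\otimes(m-1)},\Law(Y_2,\dots,Y_m\mid X)\bigr)\\
 &\ge\Psi_m(\mu_1)+\sum_{j=2}^m\E\,\Psi_{m-1}\bigl(\Law(Y_j\mid X)\bigr)
 \ \ge\ \sum_{j=1}^m\Psi_m(\mu_j).
\end{aligned}
\end{equation}
This proves \eqref{eq:induction}. For $\pi\in\Pi_n(\mu)$, it gives
\begin{equation}\label{eq:MCbound}
 \MC(\nu^{\otimes n},\pi)\ge\MC(\nu^{*n},\mu)=n\MC(\bar\nu_n,\mu).
\end{equation}
By \eqref{eq:WMC} and $m_2(\bar\nu_n)=m_2(\nu)/n$, this is the asserted upper bound.

\medskip\noindent
\emph{Attainment.} Let $g_j(y)=O_jy+b_j$ be isometries preserving $\mu$. For any coupling of $(X_1,\dots,X_n)\sim\nu^{\otimes n}$ with $Y\sim\mu$,
\[
 \E\sum_j\ip{X_j}{g_j(Y)}=\E\Bigl\langle\sum_jO_j^\top X_j,\,Y\Bigr\rangle\le\MC(\nu^{*n},\mu),
\]
because $\nu$ is centered and invariant under orthogonal maps. So $\Law(g_1(Y),\dots,g_n(Y))$ gives equality in \eqref{eq:MCbound}.

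\medskip\noindent
\emph{Equality under \textup{(L)}.} Let $\pi$ be a maximizer. Then \eqref{eq:chain} with $m=n$ consists of equalities. Proposition~\ref{prop:smooth} gives $Y_j=Q(\eps_jS)$ for signs $\eps_j$, with $\eps_1=1$. Define $T:\R^n\to\R^n$ by $T_j(x):=Q(\eps_j\ip\eps x)$. By symmetry of $\nu$, this map sends $\nu^{\otimes n}$ to $\pi$, and $\int x_jT_j\,d\nu^{\otimes n}=\Psi_n(\mu)$ for every $j$. Hence $T$ is optimal, and so it is a gradient in the interior of the support of $\nu^{\otimes n}$.

As in \cite{Sc26}, we now use the symmetry of its derivative. If $\eps_j=-1$, then $\partial_1T_j=\partial_jT_1=-\partial_1T_1$ in distributions. Therefore $u\mapsto Q(u)+Q(-u)$ equals a constant $c$ almost everywhere on the support of $\nu^{*n}$. Thus $Y_j=c-Y_1$, and the reflection $y\mapsto c-y$ preserves $\mu$. If $\eps_j=1$, then $Y_j=Y_1$.

\medskip\noindent
\emph{Equality under \textup{(G)}.} Let $(Y_1,\dots,Y_n)\sim\pi$ be a maximizer, so that $w(\pi)=\sqrt n\,w(\mu)$. On the simplex $\sum s_j=1$, the concave function in Proposition~\ref{prop:concave} equals $w(\mu)$ at all vertices and at the barycenter. It is therefore constant. In particular, for $j\ge2$ and $a,b>0$ with $a^2+b^2=1$,
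\begin{equation}\label{eq:allweights}
 w(aY_1,bY_j)=w(\mu).
\end{equation}

Couple $Z\sim\gamma_d$ optimally with $Y_1$, take $W\sim\gamma_d$ independent of $(Z,Y_1,Y_j)$, and set $X:=aZ+bW$. Choose $\tilde X\sim\gamma_d$ as in \eqref{eq:glue} for $X$ and $Y_j$. By Proposition~\ref{prop:noise},
\[
 \E\bigl[a\ip X{Y_1}+b\ip{\tilde X}{Y_j}\bigr]\ge a^2w(\mu)+b^2w(\mu)=w(\mu).
\]
By \eqref{eq:allweights}, the coupling of $(X,\tilde X)$ with $(aY_1,bY_j)$ is optimal, and hence monotone. Denote an independent copy of all these variables by primes, and put $\Delta_i:=Y_i-Y_i'$. Monotonicity gives, almost surely,
\begin{equation}\label{eq:mono}
 ab\,\ip{W'-W}{\Delta_1}\le a^2|Z-Z'|\,|\Delta_1|+b\,|\tilde X-\tilde X'|\,|\Delta_j|.
\end{equation}

Suppose that $\Pp(|\Delta_j|<a|\Delta_1|)>0$. Then, for some $\lambda\in(0,1)$ and $K<\infty$, the event
\[
 \Omega:=\{|\Delta_j|<\lambda a|\Delta_1|,\ |Z-Z'|\le K\}
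\]
has positive probability. Conditionally on $\Omega$, the variable $U:=\ip{W'-W}{\Delta_1}/|\Delta_1|$ has law $N(0,2)$. By \eqref{eq:mono}, $U\le aK/b+\lambda|\tilde X-\tilde X'|$ on $\Omega$. Consequently,
\[
 \Pp(\Omega)\,\Pp(U>aK/b+\lambda r\mid\Omega)\le\Pp(|\tilde X-\tilde X'|>r)\qquad\text{for all }r>0.
\]
As $r\to\infty$, the logarithms of the two sides are asymptotic to $-\lambda^2r^2/4$ and $-r^2/4$, respectively. This is a contradiction.

Thus $a|\Delta_1|\le|\Delta_j|$ almost surely for every $a<1$, and so $|\Delta_1|\le|\Delta_j|$. These two variables have the same law, so they are equal. By continuity, $|y_1-y_1'|=|y_j-y_j'|$ for all $y,y'$ in the support of $\pi$. Hence $y_1\mapsto y_j$ is a well-defined distance-preserving map on a subset of $\R^d$, and it extends to an isometry $g_j$ of $\R^d$. Since $Y_j=g_j(Y_1)$, this isometry preserves $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:copula}]
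After a translation, $\nu=\mu$ is uniform on $[-\frac12,\frac12]$. The only isometries preserving this law are $\pm\mathrm{id}$, which identifies the maximizers. For independent $S,S'\sim\nu^{*n}$,
\[
 2\MC(\nu^{*n},\mu)=\E[S(2F_n(S)-1)]=\E(S-S')_+ .
\]
By \eqref{eq:WMC}, the maximal value is $n/6-\E(S-S')_+$. The variable $n-(S-S')$ is a sum of $2n$ independent uniform variables on $[0,1]$. Its distribution function is $\frac1{(2n)!}\sum_k(-1)^k\binom{2n}k(x-k)_+^{2n}$, and integrating this over $[0,n]$ gives $\E(S-S')_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MS}\,\textup{(i)}]
For $(Y_1,\dots,Y_n)\sim\pi\in\Pi_n(\mu)$, we have
\[
 \MC(\mu^{\otimes n},\pi)=w(\Sigma^{1/2}Y_1,\dots,\Sigma^{1/2}Y_n).
\]
Apply Theorem~\ref{thm:main} to the marginal $N(0,\Sigma^2)$. The minimum of the right side is $\sqrt n\,w(N(0,\Sigma^2))=\sqrt n\tr\Sigma$. The isometries preserving $N(0,\Sigma^2)$ are the orthogonal matrices commuting with $\Sigma$, and these also commute with $\Sigma^{1/2}$. The assertion follows from \eqref{eq:WMC}.
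\end{proof}

\section{Counterexamples}\label{sec:counter}

The first example exploits the fact that, for very unequal weights, optimal transport matches the dominant coordinate first; compare \cite{CGS10}.

\begin{proof}[Proof of Theorem~\ref{thm:MS}\,\textup{(ii)}]
Write a coupling as $\Law(\sigma G,Y)$ with $G\sim\gamma_1$ and $Y\sim\gamma_2$. Its maximal correlation with the reference law is
\[
 M:=\max\E[\lambda X_1G+\ip{X_2}Y],\qquad(X_1,X_2)\sim\gamma_1\otimes\gamma_2.
\]
Here $\lambda=\sigma^2$ for the reference $\mu_1\otimes\mu_2$, and $\lambda=\sigma$ for $\gamma_3$.

If $(G,Y)$ is Gaussian, there is an orthonormal basis $e,e'$ of $\R^2$ such that $\ip eY$ is independent of $G$. Take $X_1=G$ and $X_2=\ip eYe+Ue'$, with an independent $U\sim\gamma_1$. This shows that $M\ge\lambda+1$.

Now let $Y=f(G)$, where $f:\R\to\R^2$ is a Borel map sending $\gamma_1$ to $\gamma_2$. Choose a $K$-Lipschitz map within distance $1/8$ of $f$ in $L^2(\gamma_1)$. For any coupling, put $r:=\|X_1-G\|_{L^2}$. Since $\E\ip{X_2}{f(X_1)}=0$,
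\[
 \E[\lambda X_1G+\ip{X_2}Y]
 =\lambda-\frac{\lambda r^2}2+\E\ip{X_2}{f(G)-f(X_1)}
 \le\lambda-\frac{\lambda r^2}2+\sqrt2\Bigl(\frac14+Kr\Bigr).
\]
Hence $M\le\lambda+\sqrt2/4+K^2/\lambda$, which is smaller than $\lambda+1$ for large $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(i) Let $X,X'\sim\nu$ be independent. After translating $\nu$, we may assume that $0$ is a median of $X+X'$. The maximal correlations of $\nu\otimes\nu$ with the diagonal and the antidiagonal are then $\E|X+X'|$ and $\E|X-X'|$. Since $|x+y|-|x-y|=2\operatorname{sgn}(xy)\min(|x|,|y|)$, we have the classical identity
\[
 \E|X+X'|-\E|X-X'|=2\int_0^\infty\bigl(\Pp(X>t)-\Pp(X<-t)\bigr)^2\,dt .
\]
The right side is positive because $\nu$ is not symmetric. So the antidiagonal is strictly farther.

(ii) Let $\mu_\eta$ be the symmetric law whose restriction to $(0,\infty)$ is
\[
 \tfrac1{32}\bigl(6\delta_3+2\delta_4+\delta_{6-\eta}+\delta_{6+\eta}+6\delta_7\bigr).
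\]
Let $\pi$ be its diagonal coupling. Define $\pi'\in\Pi_2(\mu_\eta)$ by replacing the two atoms $(6\pm\eta,6\pm\eta)$ of $\pi$ with $(6\pm\eta,6\mp\eta)$.

After labeling the atoms, $\MC(\mu_\eta^{\otimes2},\pi)$ and $\MC(\mu_\eta^{\otimes2},\pi')$ are linear programs over one fixed polytope. Their objectives have the same limit as $\eta\downarrow0$. For small $\eta$, every optimal vertex is therefore optimal for the limit problem, in which $X_1+X_2$ is coupled monotonically with a variable of law $\mu_0$. For $(X_1,X_2)\sim\mu_0^{\otimes2}$, the event $\{6\le X_1+X_2\le8\}$ is the block $\{3,4\}^2$, and
\[
 \Pp(6\le X_1+X_2\le8)=\tfrac1{16}=\mu_0(\{6\}),\qquad\Pp(X_1+X_2>8)=\tfrac3{16}=\mu_0(\{7\}).
\]
So in both programs, optimal plans send exactly this block to the two atoms near $(6,6)$. Off the block, the two programs coincide.

Conditionally on the block, the source is $(3+\beta_1,3+\beta_2)$, where $\beta_1,\beta_2$ are independent Bernoulli variables with mean $1/4$. The target is $(6+\eta\zeta,6\pm\eta\zeta)$ with a uniform sign $\zeta$, where $+$ corresponds to $\pi$ and $-$ to $\pi'$. Up to a common constant, the conditional objective is $\eta\,\E[\zeta(\beta_1\pm\beta_2)]$. For $\pi$, its maximum is $\eta\,\E(\beta_1+\beta_2)=\eta/2$, because $\Pp(\beta_1+\beta_2>0)=7/16<1/2$. For $\pi'$, its maximum is $\eta\,\E|\beta_1-\beta_2|=3\eta/8$. By \eqref{eq:WMC}, for small $\eta>0$,
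\[
 W_2^2(\mu_\eta^{\otimes2},\pi')=W_2^2(\mu_\eta^{\otimes2},\pi)+\frac\eta{64}.
\]
By symmetry of $\mu_\eta$, the antimonotone coupling is at the same distance as $\pi$. Hence neither of them is a maximizer.
\end{proof}

\end{document}
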